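\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title{Singular values and Heintze groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pansu's theorem that the quasi-isometry class of a purely real Heintze group $\R^{n-1}\rtimes_\alpha\R$ determines the eigenvalues of $\alpha$ up to a common factor. It consists of one volume estimate on the boundary at infinity, based on Brouwer's fixed point theorem.

The estimate determines the singular values of $e^{-t\alpha}$ up to bounded factors, so it also yields Xie's theorem on the invariance of the Jordan form.
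\end{abstract}

\maketitle

\section{Introduction}

Heintze \cite{Heintze74} showed that every connected homogeneous manifold of negative curvature is a Lie group $N\rtimes_\alpha\R$ with a left-invariant metric. Here $N$ is nilpotent and simply connected, and the spectrum of the derivation $\alpha$ lies in the open right half-plane. Such a \textit{Heintze group} is called \textit{purely real} when this spectrum is real. A basic question is how much of $\alpha$ can be recovered from the large-scale geometry of the group.

For abelian $N$ one has the following theorem of Pansu. It is also the main result of Sequeira's paper \cite[Theorem 1.1]{Seq}.

\begin{theorem}[\cite{Pa08,Seq}]\label{main}
Suppose that the purely real Heintze groups $G_1=\R^{n-1}\rtimes_{\alpha_1}\R$ and $G_2=\R^{n-1}\rtimes_{\alpha_2}\R$ are quasi-isometric. Then for some $\lambda>0$ the eigenvalues of $\alpha_1$ and $\lambda\alpha_2$ coincide, and so do their multiplicities.
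\end{theorem}

The proofs we know of follow two routes. Pansu and Sequeira read the eigenvalues from critical exponents of $L^p$-cohomology, classical or relative, in all degrees. This requires the quasi-isometry invariance of the cohomology, a vanishing theorem, and a construction of non-zero classes. The other route starts from invariant classes of functions on the boundary, defined by a variation or by cohomology in degree one, and shows that they detect certain foliations. It is taken by Xie \cite{Xie14} and Carrasco Piaggio \cite{C}, who obtain the Jordan form, by Carrasco Piaggio and Sequeira \cite{CS}, who treat every nilpotent $N$, and by Pallier \cite{Pal}, who treats sublinearly biLipschitz equivalences.

We give a proof that needs no cohomology, function space, invariant foliation or induction. Apart from linear algebra, it uses the boundary extension of quasi-isometries, the Morse lemma, and the theorems of Weierstrass and Brouwer. In particular, the results of \cite{Seq} on relative $L^p$-cohomology are neither used nor reproved here.

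Write $\sigma_1(A)\geq\sigma_2(A)\geq\cdots$ for the singular values of an invertible matrix $A$, that is, the semi-axes of the image of the unit ball, and put
$$\Phi_k(A)=\sigma_1(A)\cdots\sigma_k(A)=\|\Lambda^kA\|.$$
The statement we prove is the following.

\begin{theorem}\label{singular}
Suppose that the Heintze groups $G_1=\R^{n-1}\rtimes_{\alpha_1}\R$ and $G_2=\R^{n-1}\rtimes_{\alpha_2}\R$ are quasi-isometric, and that $\tr(\alpha_1)=\tr(\alpha_2)=1$. Then there is $C\geq1$ such that for all $t\geq0$ and $k=1,\ldots,n-1$,
$$C^{-1}\Phi_k(e^{-t\alpha_2})\leq\Phi_k(e^{-t\alpha_1})\leq C\,\Phi_k(e^{-t\alpha_2}).$$
\end{theorem}

Theorem \ref{main} follows at once. Dividing $\alpha_i$ by its trace only reparametrizes the factor $\R$ of $G_i$, so we may assume that both traces are $1$. If $\alpha$ has eigenvalues $\lambda_1\leq\cdots\leq\lambda_{n-1}$, the spectral radius formula for $\Lambda^ke^{-\alpha}$ reads
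$$\lim_{j\to\infty}\Phi_k(e^{-j\alpha})^{1/j}=e^{-(\lambda_1+\cdots+\lambda_k)}.$$
By Theorem \ref{singular}, all the sums $\lambda_1+\cdots+\lambda_k$ are the same for $\alpha_1$ and $\alpha_2$, and hence so are the eigenvalues.

To prove Theorem \ref{singular} we tile $\R^{n-1}$ by the images under $e^{-t\alpha_1}$ of the unit cubes. Let $f$ be the boundary map of a quasi-isometry and $g$ a Lipschitz approximation of $f^{-1}$. Consider the map which agrees with $g\circ f$ in the $k$ long directions of the tiles and with the identity in the others. It is close to the identity, so its image contains a fixed ball. Adding up the volumes of the images of the tiles gives the inequality.

The ingredients of this argument have earlier sources. For $k=1$ it is a form of the length--area argument by which Pansu bounds the conformal dimension from below \cite{Pa89}. Related arguments with higher-dimensional submanifolds were used for the H\"older equivalence problem by Gromov \cite{Gr} and Pansu \cite{Pa16}. The splitting into long and short directions is the one behind the pairing of forms in \cite[Section 3]{Seq}. Bounding a volume from below through topological surjectivity goes back at least to Besicovitch \cite{Bes}, and the use of $\Phi_k$ in covering estimates comes from Douady--Oesterl\'e \cite{DO} and Falconer \cite{Fal}. Our contribution is to combine them into a direct comparison of singular values.

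Finally, since only a constant is lost in Theorem \ref{singular}, it also detects the polynomial factors created by Jordan blocks. In the last section, which is not needed for Theorem \ref{main}, we deduce Xie's classification by linear algebra alone.

\begin{theorem}[\cite{Xie14}]\label{jordan}
Under the hypotheses of Theorem \ref{main}, the matrices $\alpha_1$ and $\lambda\alpha_2$ are conjugate for some $\lambda>0$. Thus $G_1$ and $G_2$ are isomorphic.
\end{theorem}

\subsection{Notation and conventions}

We put $m=n-1$. In $\R^m$ we denote by $|\cdot|$ the Euclidean norm, by $B$ the closed unit ball and by $Q$ the cube $[0,1]^m$. Lebesgue measure on a $k$-dimensional Euclidean space is written $\Vol_k$. The notation $a\preceq b$ means that $a/b$ is bounded above, and $a\asymp b$ means that $b/a$ is bounded as well.

From the two expressions for $\Phi_k$ we have
$$\Phi_m(A)=|\det A|\quad\text{and}\quad\Phi_k(AA')\leq\Phi_k(A)\Phi_k(A').$$

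The law of $G=\R^m\rtimes_\alpha\R$ is $(x,t)(y,s)=(x+e^{t\alpha}y,t+s)$. All left-invariant Riemannian metrics on $G$ are biLipschitz equivalent, and we use $|e^{-t\alpha}dx|^2+dt^2$. An element $p=(x,t)$ acts on $\R^m$ by the affine map
$$py=x+e^{t\alpha}y,$$
which multiplies volumes by $e^{t\tr(\alpha)}$. Since the eigenvalues of $\alpha$ have positive real part, $\|e^{-t\alpha}\|$ is bounded for $t\geq0$.

\section{Quasi-isometries and the boundary at infinity}

We use two standard facts.

\begin{enumerate}
\item[(a)] A Heintze group $G=\R^m\rtimes_\alpha\R$ is Gromov-hyperbolic \cite{Heintze74}. The vertical lines $\gamma_x=\{x\}\times\R$ are geodesics with a common upper endpoint $\infty$. Sending $x$ to the lower endpoint of $\gamma_x$ identifies the sphere $\R^m\cup\{\infty\}$ homeomorphically with $\partial G$. See for instance \cite[Section 2]{CS}.

\item[(b)] A quasi-isometry $F$ between proper geodesic Gromov-hyperbolic spaces induces a homeomorphism $\partial F$ of their boundaries. This is compatible with composition, and a quasi-inverse $\overline F$ induces $(\partial F)^{-1}$. Moreover, there is $H\geq0$ such that the image of any geodesic line with endpoints $\xi,\eta$ is within Hausdorff distance $H$ of any geodesic line with endpoints $\partial F(\xi),\partial F(\eta)$. See \cite[Chapters 5 and 7]{GH}.
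\end{enumerate}

The next lemma contains all that we need from the geometry of the groups. It is the familiar fact that boundary maps respect shadows. Its first step is a special case of \cite[Lemma 6.D.1]{Cor}.

\begin{lemma}\label{shadows}
If the Heintze groups $G_1=\R^m\rtimes_{\alpha_1}\R$ and $G_2=\R^m\rtimes_{\alpha_2}\R$ are quasi-isometric, then there are a map $F:G_1\to G_2$, a homeomorphism $f$ of $\R^m$, and closed balls $K,K'\supset Q$ centered at $0$, such that
\begin{equation}\label{inclusions}
f(pQ)\subset F(p)K\subset f(pK')\quad\text{for every }p\in G_1.
\end{equation}
\end{lemma}

\begin{proof}
Let $F:G_1\to G_2$ be a quasi-isometry. We first arrange that $\partial F(\infty)=\infty$. If this fails, the points $a=(\partial F)^{-1}(\infty)$ and $b=\partial F(\infty)$ lie in $\R^m$. In either group, left multiplication by $(v,0)$ is an isometry $\tau_v$ whose boundary map fixes $\infty$ and translates $\R^m$ by $v$. Choose $v\neq0$, so that $c=(\partial F)^{-1}(b+v)$ lies in $\R^m$. We replace $F$ by $F\circ\tau_{a-c}\circ\overline F\circ\tau_v\circ F$, under which
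$$\infty\mapsto b\mapsto b+v\mapsto c\mapsto a\mapsto\infty.$$

Now let $f$ be the restriction of $\partial F$ to $\R^m$. By (b), $F(\gamma_x)$ is within Hausdorff distance $H$ of $\gamma_{f(x)}$. Hence there is $L\geq1$ such that for all $p\in G_1$ and $x\in\R^m$,
\begin{equation}\label{distances}
L^{-1}\dist(p,\gamma_x)-L\leq\dist\bigl(F(p),\gamma_{f(x)}\bigr)\leq L\dist(p,\gamma_x)+L.
\end{equation}
Let $S_i(R)$ be the projection to $\R^m$ of the closed ball of radius $R$ about the identity of $G_i$. These sets are compact, and every bounded subset of $\R^m$ lies in one of them. By left-invariance, $pS_i(R)=\{x:\dist(p,\gamma_x)\leq R\}$ for $p\in G_i$. So \eqref{distances} shows that for every $R$ there is $R'$, independent of $p$, with
$$f\bigl(pS_1(R)\bigr)\subset F(p)S_2(R')\quad\text{and}\quad F(p)S_2(R)\subset f\bigl(pS_1(R')\bigr).$$
The first inclusion, with $S_1(R)\supset Q$, provides $K$. The second, with $S_2(R)\supset K$, then provides $K'$.
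\end{proof}

\section{Comparison of singular values}

\subsection{Two estimates for $\Phi_k$}

The first estimate is the usual covering of an ellipsoid by cubes, as in \cite{DO,Fal}.

\begin{lemma}\label{covering}
Let $g$ be an $L$-Lipschitz map from $\R^m$ to a Euclidean space of dimension $k$, where $1\leq k\leq m$. For every $A\in GL_m(\R)$, $y\in\R^m$ and $R>0$,
$$\Vol_k\bigl(g(y+A(RB))\bigr)\leq(4\sqrt m\,LR)^k\,\Phi_k(A).$$
\end{lemma}

\begin{proof}
Write $\sigma_i=\sigma_i(A)$. The ellipsoid $y+A(RB)$ lies in a rectangular box with sides $2R\sigma_1,\ldots,2R\sigma_m$. This box is covered by
$$\prod_{i=1}^k\lceil\sigma_i/\sigma_k\rceil\leq2^k\,\Phi_k(A)/\sigma_k^k$$
cubes of side $2R\sigma_k$. The image of each cube has diameter at most $2\sqrt m\,LR\sigma_k$, hence volume at most $(2\sqrt m\,LR\sigma_k)^k$.
\end{proof}

\begin{lemma}\label{growth}
If the eigenvalues of $\alpha$ have positive real part and $\tr(\alpha)=1$, then $\Phi_k(e^{u\alpha})\preceq1+e^u$ for $u\in\R$.
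\end{lemma}

\begin{proof}
Let $M=\sup_{t\geq0}\|e^{-t\alpha}\|$. For $u\leq0$ we have $\Phi_k(e^{u\alpha})\leq M^k$. For $u\geq0$ the singular values of $e^{u\alpha}$ are at least $1/M$ and their product is $e^u$, so $\Phi_k(e^{u\alpha})\leq M^{m-k}e^u$.
\end{proof}

\subsection{Proof of Theorem \ref{singular}}

For $k=m$ both $\Phi_k(e^{-t\alpha_1})$ and $\Phi_k(e^{-t\alpha_2})$ equal $e^{-t}$, so fix $k<m$. By symmetry it suffices to show that $\Phi_k(e^{-t\alpha_1})\preceq\Phi_k(e^{-t\alpha_2})$.

Take $F,f,K,K'$ from Lemma \ref{shadows}. Choose a Lipschitz map $g:\R^m\to\R^m$ such that
\begin{equation}\label{approx}
|g(f(x))-x|\leq\tfrac12\quad\text{for every }x\in B.
\end{equation}
To obtain one, approximate $f^{-1}$ on the compact set $f(B)$ by a polynomial map, and multiply by a smooth compactly supported function equal to $1$ on $f(B)$. From now on, implicit constants depend only on $m,\alpha_1,\alpha_2,f,g,K$ and $K'$.

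Let $t\geq0$ and $A=e^{-t\alpha_1}$. For $z\in\Z^m$ put $p_z=(Az,-t)\in G_1$, and define $y_z$ and $u_z$ by $F(p_z)=(y_z,u_z-t)$. Thus
$$p_zQ=A(z+Q)\quad\text{and}\quad F(p_z)K=y_z+e^{(u_z-t)\alpha_2}K.$$
The sets $p_zQ$ tile $\R^m$. Let $I$ be the finite set of those $z$ for which $p_zQ$ meets $B$.

\medskip
\underline{Claim 1}: $\sum_{z\in I}e^{-t}(1+e^{u_z})\preceq1$.
\medskip

The sets $p_zK'=A(z+K')$ cover each point at most $D$ times, where $D$ depends only on $K'$. For $z\in I$ they meet $B$ and have diameter at most $\|A\|\operatorname{diam}(K')\preceq1$, so they lie in a closed ball $B'$ independent of $t$. By the second inclusion in \eqref{inclusions} and the injectivity of $f$, the sets $F(p_z)K$ with $z\in I$ lie in the compact set $f(B')$ and also cover each point at most $D$ times. Taking volumes,
$$\sum_{z\in I}e^{-t}\Vol_m(K')\leq D\Vol_m(B'),\qquad\sum_{z\in I}e^{u_z-t}\Vol_m(K)\leq D\Vol_m\bigl(f(B')\bigr),$$
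which proves the claim.

\medskip

Choose an orthonormal basis $v_1,\ldots,v_m$ such that the vectors $\sigma_i(A)v_i$ are semi-axes of the ellipsoid $A(B)$. Let $V$ be the span of $v_1,\ldots,v_k$, and let $P$ and $P^\perp$ be the orthogonal projections onto $V$ and $V^\perp$. Define a continuous map $h:\R^m\to\R^m$ by
$$h(x)=Pg(f(x))+P^\perp x.$$

\medskip
\underline{Claim 2}: $h(B)$ contains $\frac12B$.
\medskip

By \eqref{approx} we have $|h(x)-x|=|P(g(f(x))-x)|\leq\frac12$ on $B$. So if $|y|\leq\frac12$, the map $x\mapsto y+x-h(x)$ sends $B$ into itself. By Brouwer's theorem it has a fixed point $x$, and then $h(x)=y$.

\medskip
\underline{Claim 3}: For every $z\in I$,
$$\Vol_m\bigl(h(p_zQ)\bigr)\preceq e^{-t}(1+e^{u_z})\,\frac{\Phi_k(e^{-t\alpha_2})}{\Phi_k(e^{-t\alpha_1})}.$$

By the first inclusion in \eqref{inclusions}, $h(p_zQ)$ lies in the orthogonal product of the compact sets $Pg(F(p_z)K)\subset V$ and $P^\perp(p_zQ)\subset V^\perp$. Although $P$ depends on $t$, the Lipschitz constant of $Pg$ is at most that of $g$. Hence Lemma \ref{covering}, the submultiplicativity of $\Phi_k$ and Lemma \ref{growth} give
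$$\Vol_k\bigl(Pg(F(p_z)K)\bigr)\preceq\Phi_k(e^{(u_z-t)\alpha_2})\preceq(1+e^{u_z})\,\Phi_k(e^{-t\alpha_2}).$$
Since $Q\subset\sqrt m\,B$, the second set lies in a box with sides $2\sqrt m\,\sigma_i(A)$, $i>k$. As $\det A=e^{-t}$,
$$\Vol_{m-k}\bigl(P^\perp(p_zQ)\bigr)\preceq\sigma_{k+1}(A)\cdots\sigma_m(A)=\frac{e^{-t}}{\Phi_k(e^{-t\alpha_1})}.$$
The claim is the product of these two bounds.

\medskip

The tiles $p_zQ$ with $z\in I$ cover $B$. Applying Claims 2, 3 and 1 in this order,
$$\Vol_m\bigl(\tfrac12B\bigr)\leq\sum_{z\in I}\Vol_m\bigl(h(p_zQ)\bigr)\preceq\frac{\Phi_k(e^{-t\alpha_2})}{\Phi_k(e^{-t\alpha_1})}.$$
This proves Theorem \ref{singular}, and with it Theorem \ref{main}. \qed

\section{Singular values and the Jordan form}

Let $\alpha$ be a real $m\times m$ matrix with real eigenvalues. To each of its Jordan blocks, of size $r$ and eigenvalue $\mu$, we attach the $r$ pairs
$$(\mu,r-1),\ (\mu,r-3),\ \ldots,\ (\mu,1-r).$$
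We list the $m$ pairs so obtained as $(\mu_1,j_1),\ldots,(\mu_m,j_m)$, by increasing $\mu$ and, for equal $\mu$, by decreasing $j$. The following asymptotics are classical. The singular values of the exponential of a Jordan block are also studied in \cite{C}.

\begin{lemma}\label{blocks}
For each $k$ we have $\sigma_k(e^{-t\alpha})\asymp t^{j_k}e^{-t\mu_k}$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
Conjugating $\alpha$ by a fixed matrix changes each $\Phi_k(e^{-t\alpha})$, and hence each $\sigma_k(e^{-t\alpha})$, by a bounded factor. Moreover, the singular values of an orthogonal direct sum are those of its summands, and the functions $t^{j_k}e^{-t\mu_k}$ are in non-increasing order for large $t$. So it is enough to treat one block, in any convenient model.

Let $\rho$ be the representation of $GL_2(\R)$ on the symmetric tensors in $(\R^2)^{\otimes(r-1)}$. It sends orthogonal matrices to orthogonal maps, and the monomials $b_i=e_1^{r-1-i}e_2^i$, $0\leq i<r$, form an orthogonal basis. For $U_t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ we have $\rho(U_t)=e^{tJ}$, where $Jb_0=0$ and $Jb_i=ib_{i-1}$ for $i\geq1$. Thus $\mu+J$ is conjugate to the Jordan block of size $r$ and eigenvalue $\mu$.

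Write $U_{-t}=O\operatorname{diag}(s,s^{-1})O'$ with $O,O'$ orthogonal and $s=\|U_{-t}\|\asymp t$. Since $\rho(\operatorname{diag}(s,s^{-1}))$ multiplies $b_i$ by $s^{r-1-2i}$, the singular values of $e^{-t(\mu+J)}=e^{-t\mu}\rho(U_{-t})$ are the numbers $s^{r-1-2i}e^{-t\mu}$, $0\leq i<r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jordan}]
Normalize both traces to be $1$. Since $\sigma_k=\Phi_k/\Phi_{k-1}$, with $\Phi_0=1$, Theorem \ref{singular} gives $\sigma_k(e^{-t\alpha_1})\asymp\sigma_k(e^{-t\alpha_2})$ for every $k$. By Lemma \ref{blocks}, each pair $(\mu,j)$ occurs the same number $\nu(\mu,j)$ of times in the lists of $\alpha_1$ and $\alpha_2$. For either matrix, the number of Jordan blocks of size $r$ and eigenvalue $\mu$ is $\nu(\mu,r-1)-\nu(\mu,r+1)$. Hence $\alpha_2=T\alpha_1T^{-1}$ for some $T\in GL_m(\R)$, and $(x,t)\mapsto(Tx,t)$ is an isomorphism from $G_1$ to $G_2$.
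\end{proof}

\begin{thebibliography}{99}

\bibitem{Bes}
\textsc{A.S. Besicovitch.}
\newblock{\em On two problems of Loewner.}
J. London Math. Soc., {\bf 27}:141--144, 1952.

\bibitem{C}
\textsc{M. Carrasco Piaggio.}
\newblock{\em Orlicz spaces and the large scale geometry of Heintze groups.}
Math. Ann., {\bf 368}:433--481, 2017.

\bibitem{CS}
\textsc{M. Carrasco Piaggio and E. Sequeira.}
\newblock{\em On quasi-isometry invariants associated to a Heintze group.}
Geom. Dedicata, {\bf 189}(1):1--16, 2017. arXiv:1605.01743.

\bibitem{Cor}
\textsc{Y. Cornulier.}
\newblock{\em On the quasi-isometric classification of locally compact groups.}
In New Directions in Locally Compact Groups, 275--342. Cambridge University Press, 2018. arXiv:1212.2229. Numbering as cited in \cite{CS,Seq}.

\bibitem{DO}
\textsc{A. Douady and J. Oesterl\'e.}
\newblock{\em Dimension de Hausdorff des attracteurs.}
C. R. Acad. Sci. Paris S\'er. A, {\bf 290}:1135--1138, 1980.

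\bibitem{Fal}
\textsc{K.J. Falconer.}
\newblock{\em The Hausdorff dimension of self-affine fractals.}
Math. Proc. Cambridge Philos. Soc., {\bf 103}:339--350, 1988.

\bibitem{GH}
\textsc{E. Ghys and P. de la Harpe (eds.).}
Sur les groupes hyperboliques d'apr\`es Mikhael Gromov.
\newblock{\em Progress in Mathematics, vol. 83. Birkh\"auser}, 1990.

\bibitem{Gr}
\textsc{M. Gromov.}
\newblock{\em Carnot--Carath\'eodory spaces seen from within.}
In Sub-Riemannian Geometry, Progress in Mathematics, vol. 144, 79--323. Birkh\"auser, 1996.

\bibitem{Heintze74}
\textsc{E. Heintze.}
\newblock{\em On homogeneous manifolds of negative curvature.}
Math. Ann., {\bf 211}:23--34, 1974.

\bibitem{Pal}
\textsc{G. Pallier.}
\newblock{\em Sublinear quasiconformality and the large-scale geometry of Heintze groups.}
arXiv:1905.08981, 2019.

\bibitem{Pa89}
\textsc{P. Pansu.}
\newblock{\em Dimension conforme et sph\`ere \`a l'infini des vari\'et\'es \`a courbure n\'egative.}
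Ann. Acad. Sci. Fenn. Ser. A I Math., {\bf 14}:177--212, 1989.

\bibitem{Pa08}
\textsc{P. Pansu.}
\newblock{\em Cohomologie $L^p$ et pincement.}
Comment. Math. Helv., {\bf 83}(2):327--357, 2008.

\bibitem{Pa16}
\textsc{P. Pansu.}
\newblock{\em On the quasisymmetric H\"older-equivalence problem for Carnot groups.}
arXiv:1604.02932, 2016.

\bibitem{Seq}
\textsc{E. Sequeira.}
\newblock{\em Relative $L^p$-cohomology and Heintze groups.}
arXiv:1912.03520, 2019. Published as {\em Relative $L^p$-cohomology and application to Heintze groups}, Ann. Fenn. Math., {\bf 49}:23--47, 2024. Numbering refers to the preprint.

\bibitem{Xie14}
\textsc{X. Xie.}
\newblock{\em Large scale geometry of negatively curved $\R^n\rtimes\R$.}
Geom. Topol., {\bf 18}(2):831--872, 2014.

\end{thebibliography}

\end{document}
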